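\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Unit spheres in John position]{Rigidity of Unit Spheres via John Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Tanaka that the metric of the unit sphere determines a finite-dimensional real normed space up to linear isometry. When both unit balls are in John position, a construction of Burago and Ivanov extends a sphere isometry to a Lipschitz map whose Jacobian has absolute value at most one. Comparing volumes in both directions then shows that the sphere isometry preserves Euclidean distances. It is therefore the restriction of an orthogonal map, so the argument also gives the finite-dimensional case of Tingley's problem.
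\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

Mazur and Ulam showed that an isometry of one real normed space onto another must be affine \cite{MazurUlam1932}, and Mankiewicz showed that an isometry of one unit ball onto another already extends to such a map \cite{Mankiewicz1972}. Tingley asked whether the ball can be replaced by its boundary \cite{Tingley1987}. Kadets and Mart\'in raised the weaker question of whether spaces with isometric spheres are at least linearly isometric \cite[Section~5]{KadetsMartin2012}.

Let $S_X$ denote the set of vectors of norm one in a real normed space $X$. We call $\Delta:S_X\to S_Y$ an \emph{isometry} if
\[
  \norm{\Delta(x)-\Delta(y)}_Y=\norm{x-y}_X\qquad(x,y\in S_X).
\]
The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Rigidity of unit spheres]\label{thm:main}
Suppose that $X$ and $Y$ are real normed spaces of finite dimension and that $\Delta$ is an isometry of $S_X$ onto $S_Y$. Then there is a linear isometry $T$ of $X$ onto $Y$. Moreover, $T$ can be chosen to agree with $\Delta$ on $S_X$.
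\end{theorem}

The first assertion is the main theorem of Nakamura and Tanaka \cite[Theorem~1.1]{NakamuraTanaka2026}. The second comes from our argument with no additional work. The norms are arbitrary, and the dimensions are not assumed to be equal.

\subsection*{Relation to earlier work}

Linear extension was established for polyhedral spaces in \cite{KadetsMartin2012} and for planes by Banakh \cite{Banakh2022}. We know of two earlier arguments that cover all finite-dimensional norms.

Nakamura and Tanaka \cite{NakamuraTanaka2026} attach to a norm an infinite family of convex bodies, built from the minors of contractions into $\ell_\infty^N$. They prove the invariance of these bodies by null-Lagrangian identities and an orientation theorem, and then obtain a linear isometry through an exposed-face construction and a limit. We retain their idea of extending scalar components of $\Delta$ by McShane's formula and integrating a Jacobian over the ball, once for $\Delta$ and once for $\Delta^{-1}$. None of the other steps is needed here.

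A preprint of OpenAI \cite{OpenAI2026} solves Tingley's problem for all real Banach spaces, and so contains both assertions of Theorem~\ref{thm:main}. That proof uses no measure theory. In finite dimensions its ultrapower can be omitted, and Darbo's fixed-point theorem can be replaced by Brouwer's. One must still construct an invariant convex set of extremal directions, align two chords, prove a secant estimate, exclude two parameter regimes by separate arguments, and apply the Mazur--Ulam theorem. The proof below consists instead of one volume inequality and its equality case.

The mechanism behind that inequality is known in metric geometry. Combining Lipschitz extensions with the weights of John's decomposition, so as to obtain a map that does not increase volume, is due to Burago and Ivanov \cite{BuragoIvanov1995}; see also \cite{IvanovKatz2004}. The inequality in Proposition~\ref{prop:volume} is an instance of Ivanov's theorem that flat discs minimize the Loewner, or inscribed Riemannian, area \cite{Ivanov2009}. Deducing rigidity from equality in such an estimate goes back to the work of Besicovitch and Gromov on Euclidean domains \cite{Besicovitch1952,Gromov1983}, and is surveyed in \cite{Ivanov2010}. Our contribution is to observe that this method, applied with both norms in John position, linearizes a sphere isometry. No result from the papers discussed in this subsection is assumed.

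\subsection*{Proof architecture}

We identify each space with $\R^n$ so that the Euclidean ball is the largest ellipsoid in its unit ball. John's decomposition of the identity for $Y$ gives
\[
  \Delta(x)=\sum_i c_i\ip{u_i}{\Delta(x)}u_i,
  \qquad \sum_i c_i=n,
\]
where the $u_i$ are Euclidean unit vectors and each function $\ip{u_i}{\Delta(\cdot)}$ is $1$-Lipschitz for the Euclidean metric. Extending these functions extends $\Delta$ to a map $F$ on $\R^n$. By the arithmetic--geometric mean inequality, $\abs{\det DF}\leq1$, with equality only where $DF$ is orthogonal. The image of the first unit ball under $F$ covers the second, so the second has no larger volume. By symmetry the volumes agree. Hence $DF$ is orthogonal almost everywhere in the ball, and $\Delta$ does not increase Euclidean distances. Neither does $\Delta^{-1}$, so $\Delta$ is the restriction of a Euclidean motion.

\subsection*{Organization}

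Section~\ref{sec:preliminaries} states the classical facts we use and chooses the coordinates. Section~\ref{sec:volume} proves the volume inequality with its equality case, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:questions} comments on the scope of the method.

\section{Preliminary reductions and John coordinates}\label{sec:preliminaries}

If one of the spaces in Theorem~\ref{thm:main} is zero, then both spheres are empty and both spaces are zero. Otherwise $S_X$ and $S_Y$ are topological spheres of dimensions $\dim X-1$ and $\dim Y-1$, and homeomorphic spheres have the same dimension. We may thus assume that $\dim X=\dim Y=n\geq1$.

Let $E=\R^n$, with inner product $\ip{\cdot}{\cdot}$, Euclidean norm $\abs{\,\cdot\,}$ and Lebesgue measure $\cL^n$. Vectors are columns, and \emph{Lipschitz constants always refer to the Euclidean metric}. For a norm $r$ on $E$, let $B_r$ be its closed unit ball, $S_r$ its unit sphere, and $v_r=\cL^n(B_r)$. We use two textbook facts.

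\begin{enumerate}
\item[(A)] \emph{Brouwer's no-retraction theorem.} No continuous map $B_r\to S_r$ restricts to the identity on $S_r$. See \cite[Corollary~2.15]{Hatcher2002} for the Euclidean ball, to which $B_r$ is radially homeomorphic.
\item[(B)] \emph{Rademacher's theorem and the area inequality.} Lipschitz functions on $E$ are differentiable almost everywhere. If $F:E\to E$ is Lipschitz and $K\subset E$ is compact, then $\cL^n(F(K))\leq\int_K\abs{\det DF}\dd x$. See \cite[Sections~3.1 and~3.3]{EvansGariepy2015}.
\end{enumerate}

\begin{definition}[John position]
A norm $r$ on $E$ is in \emph{John position} if there are Euclidean unit vectors $u_1,\dots,u_m$ and positive numbers $c_1,\dots,c_m$ such that
\begin{gather}
  \abs{\ip{u_i}{x}}\leq r(x)\leq\abs{x}
  \qquad(x\in E,\ 1\leq i\leq m),\label{eq:john-bounds}\\
  \sum_{i=1}^m c_i\,u_iu_i\tp=I,
  \qquad \sum_{i=1}^m c_i=n.\label{eq:john-identity}
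\end{gather}
\end{definition}

The next lemma is John's theorem \cite{John1948}. For completeness we recall its standard proof by trace duality, in the manner of Lewis \cite{Lewis1979}.

\begin{lemma}[John coordinates]\label{lem:john}
Every $n$-dimensional real normed space $Z$ is linearly isometric to $(E,r)$ for some norm $r$ in John position.
\end{lemma}

\begin{proof}
Fix a basis of $Z$. Among the linear contractions $e:(E,\abs{\,\cdot\,})\to Z$, choose one that maximizes $\abs{\det e}$. It is invertible, and the norm $r(x)=\norm{ex}_Z$ satisfies $r(x)\leq\abs{x}$. For an $n\times n$ matrix $A$, put $N(A)=\max_{\abs{u}=1}r(Au)$. Maximality and homogeneity give $\abs{\det A}\leq N(A)^n$. Hence $\det(I+tA)\leq(1+tN(A))^n$ for $t\geq0$, and differentiation at $t=0$ gives $\tr A\leq nN(A)$.

Let $W$ be the compact set of all $w\in E$ with $\abs{\ip{w}{x}}\leq r(x)$ for every $x$. Since $r(x)=\max_{w\in W}\ip{w}{x}$, we have shown that
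\[
  \tfrac1n\tr A\leq\max\{\tr(Auw\tp):\abs{u}=1,\ w\in W\}
  \qquad\text{for every }A.
\]
By the separation theorem, $I/n$ belongs to the convex hull of these matrices $uw\tp$, which is compact. Thus $I=\sum_i c_iu_iw_i\tp$, where $c_i>0$, $\sum_i c_i=n$, $\abs{u_i}=1$ and $w_i\in W$. Now $\abs{w_i}\leq1$, because $\abs{w_i}^2\leq r(w_i)\leq\abs{w_i}$. Taking traces gives $\sum_i c_i\ip{u_i}{w_i}=n$, which forces $w_i=u_i$ for every $i$.
\end{proof}

\section{Boundary extension and volume comparison}\label{sec:volume}

We begin with the pointwise estimate that will control the Jacobian.

\begin{lemma}[Determinant bound]\label{lem:determinant}
Let $A=\sum_{i=1}^m c_iu_iw_i\tp$, where $c_i>0$, $\sum_i c_i=n$, and $u_i,w_i\in E$ have Euclidean norm at most one. Then $\abs{\det A}\leq1$, and equality implies that $A$ is orthogonal.
\end{lemma}

\begin{proof}
Write $A=QP$ with $Q$ orthogonal and $P$ symmetric positive semidefinite. Then
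\[
  \tr P=\tr(Q\tp A)=\sum_i c_i\ip{Q\tp u_i}{w_i}\leq n.
\]
The arithmetic--geometric mean inequality for the eigenvalues of $P$ gives $\abs{\det A}=\det P\leq(\frac1n\tr P)^n\leq1$. If equality holds throughout, all the eigenvalues equal one, so $A=Q$.
\end{proof}

\begin{proposition}[Volume comparison]\label{prop:volume}
Let $p$ and $q$ be norms on $E$ in John position, and let $\Delta:S_p\to S_q$ be a bijection with $q(\Delta(x)-\Delta(y))=p(x-y)$ for all $x,y\in S_p$. Then $v_q\leq v_p$. If $v_q=v_p$, then
\begin{equation}\label{eq:short}
  \abs{\Delta(x)-\Delta(y)}\leq\abs{x-y}\qquad(x,y\in S_p).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the extension.}
Let $u_i$ and $c_i$ be the vectors and weights belonging to $q$. By \eqref{eq:john-bounds}, used first for $q$ and then for $p$,
\[
  \abs{\ip{u_i}{\Delta(x)-\Delta(y)}}
  \leq q(\Delta(x)-\Delta(y))=p(x-y)\leq\abs{x-y}
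  \qquad(x,y\in S_p).
\]
Following McShane \cite{McShane1934}, define
\[
  f_i(x)=\min_{y\in S_p}\bigl(\ip{u_i}{\Delta(y)}+\abs{x-y}\bigr)
  \qquad(x\in E).
\]
As a minimum of $1$-Lipschitz functions, $f_i$ is $1$-Lipschitz. For $x\in S_p$, the preceding estimate shows that the minimum is attained at $y=x$, so $f_i(x)=\ip{u_i}{\Delta(x)}$. By \eqref{eq:john-identity}, the Lipschitz map
\[
  F:E\to E,\qquad F(x)=\sum_i c_if_i(x)u_i,
\]
agrees with $\Delta$ on $S_p$. At almost every point all the $f_i$ are differentiable, and there
\[
  DF=\sum_i c_iu_i(\nabla f_i)\tp,\qquad\abs{\nabla f_i}\leq1.
\]
Thus Lemma~\ref{lem:determinant} applies to $DF$ almost everywhere.

\emph{Step 2: the inequality.}
We claim that $B_q\subseteq F(B_p)$. Suppose that $z\in B_q\setminus F(B_p)$. Since $F(S_p)=S_q$, the point $z$ is interior to $B_q$. The projection $\pi:E\setminus\{z\}\to S_q$ along rays from $z$ is continuous and fixes every point of $S_q$. Then $\Delta^{-1}\circ\pi\circ F$ retracts $B_p$ onto $S_p$, contrary to (A). This proves the claim. By (B) and Lemma~\ref{lem:determinant},
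\begin{equation}\label{eq:volume}
  v_q\leq\cL^n(F(B_p))\leq\int_{B_p}\abs{\det DF}\dd x\leq v_p.
\end{equation}

\emph{Step 3: the equality case.}
If $v_q=v_p$, then \eqref{eq:volume} forces $\abs{\det DF}=1$ almost everywhere in $B_p$. By Lemma~\ref{lem:determinant}, $DF$ is orthogonal almost everywhere in $B_p$. Let $x$ and $y$ be interior points of $B_p$, so that the segment $[x,y]$ lies in the interior. For a standard mollifier $\rho_\eta$ and small $\eta>0$, the derivative $D(F*\rho_\eta)=(DF)*\rho_\eta$ is an average of orthogonal matrices at each point of this segment. Its operator norm there is at most one, and hence
\[
  \abs{(F*\rho_\eta)(x)-(F*\rho_\eta)(y)}\leq\abs{x-y}.
\]
Letting $\eta\to0$ gives $\abs{F(x)-F(y)}\leq\abs{x-y}$. By continuity this holds for all $x,y\in B_p$, and \eqref{eq:short} follows.
\end{proof}

\section{Linear recovery and proof of the main theorem}\label{sec:proof}

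It remains to use the comparison in both directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:preliminaries}, we may take $X=(E,p)$ and $Y=(E,q)$ with both norms in John position. Proposition~\ref{prop:volume}, applied to $\Delta$ and to $\Delta^{-1}$, gives $v_p=v_q$. Its equality case therefore applies to both maps, and
\[
  \abs{\Delta(x)-\Delta(y)}=\abs{x-y}\qquad(x,y\in S_p).
\]

Fix $a\in S_p$. By polarization, the correspondence $x-a\mapsto\Delta(x)-\Delta(a)$, for $x\in S_p$, preserves inner products, and so it preserves the lengths of all linear combinations. The vectors $x-a$ span $E$, since $(x-a)-(-x-a)=2x$. The correspondence thus extends to an orthogonal map $T:E\to E$, and
\[
  \Delta(x)=Tx+b\quad(x\in S_p),\qquad\text{where } b=\Delta(a)-Ta.
\]
Both spheres are symmetric about the origin, so $S_q=T(S_p)+b$ implies
\[
  S_q=-S_q=T(S_p)-b=S_q-2b.
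\]
A nonempty bounded set is not invariant under a nonzero translation, so $b=0$. Hence $T$ extends $\Delta$ and maps $S_p$ onto $S_q$. By homogeneity, $q(Tx)=p(x)$ for every $x\in E$.
\end{proof}

\section{Further remarks and questions}\label{sec:questions}

The proof of Proposition~\ref{prop:volume} is unchanged if $B_p$ and $B_q$ are replaced by arbitrary compact convex sets $K,K'\subset E$ with nonempty interiors. An isometry of $(\partial K,p)$ onto $(\partial K',q)$ is therefore the restriction of an affine map $x\mapsto Tx+b$. Every vector is a multiple of a difference of two points of $\partial K$, so $T$ is a linear isometry of $(E,p)$ onto $(E,q)$. We claim no priority for this variant; see the note attached to \cite{NakamuraTanaka2026}.

Because it rests on volume, our argument does not reach the infinite-dimensional theorem of \cite{OpenAI2026}. Nakamura and Tanaka also ask for an explicit bound on the Banach--Mazur distance in terms of the distortion of a map between the spheres. We do not address that question, but near-equality in \eqref{eq:volume} is a natural place to start.

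\section*{Research methods}

This note was written by an AI system. The proof has not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem{Banakh2022}
T.~Banakh.
\newblock Every 2-dimensional Banach space has the Mazur--Ulam property.
\newblock {\em Linear Algebra and its Applications}, 632:268--280, 2022.

\bibitem{Besicovitch1952}
A.~S. Besicovitch.
\newblock On two problems of Loewner.
\newblock {\em Journal of the London Mathematical Society}, 27:141--144, 1952.

\bibitem{BuragoIvanov1995}
D.~Burago and S.~Ivanov.
\newblock On asymptotic volume of tori.
\newblock {\em Geometric and Functional Analysis}, 5(5):800--808, 1995.

\bibitem{EvansGariepy2015}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure Theory and Fine Properties of Functions}.
\newblock CRC Press, Boca Raton, revised edition, 2015.

\bibitem{Gromov1983}
M.~Gromov.
\newblock Filling Riemannian manifolds.
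\newblock {\em Journal of Differential Geometry}, 18(1):1--147, 1983.

\bibitem{Hatcher2002}
A.~Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{Ivanov2009}
S.~V. Ivanov.
\newblock Volumes and areas of Lipschitz metrics.
\newblock {\em St.~Petersburg Mathematical Journal}, 20(3):381--405, 2009.

\bibitem{Ivanov2010}
S.~V. Ivanov.
\newblock Volume comparison via boundary distances.
\newblock arXiv:1004.2505, 2010.

\bibitem{IvanovKatz2004}
S.~V. Ivanov and M.~G. Katz.
\newblock Generalized degree and optimal Loewner-type inequalities.
\newblock arXiv:math/0405019, 2004.

\bibitem{John1948}
F.~John.
\newblock Extremum problems with inequalities as subsidiary conditions.
\newblock In {\em Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204. Interscience, New York, 1948.

\bibitem{KadetsMartin2012}
V.~Kadets and M.~Mart\'in.
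\newblock Extension of isometries between unit spheres of finite-dimensional polyhedral Banach spaces.
\newblock {\em Journal of Mathematical Analysis and Applications}, 396(2):441--447, 2012.

\bibitem{Lewis1979}
D.~R. Lewis.
\newblock Ellipsoids defined by Banach ideal norms.
\newblock {\em Mathematika}, 26(1):18--29, 1979.

\bibitem{Mankiewicz1972}
P.~Mankiewicz.
\newblock On extension of isometries in normed linear spaces.
\newblock {\em Bulletin de l'Acad\'emie Polonaise des Sciences, S\'erie des Sciences Math\'ematiques, Astronomiques et Physiques}, 20:367--371, 1972.

\bibitem{MazurUlam1932}
S.~Mazur and S.~Ulam.
\newblock Sur les transformations isom\'etriques d'espaces vectoriels norm\'es.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 194:946--948, 1932.

\bibitem{McShane1934}
E.~J. McShane.
\newblock Extension of range of functions.
\newblock {\em Bulletin of the American Mathematical Society}, 40(12):837--842, 1934.

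\bibitem{NakamuraTanaka2026}
J.~Nakamura and R.~Tanaka.
\newblock Rigidity of unit spheres in finite-dimensional real normed spaces.
\newblock arXiv:2609.31096, September 2026.
\newblock The same record is also listed under the title {\em Affine Rigidity of Convex Boundaries in Finite-Dimensional Normed Spaces}. We have not seen a text with that title, and our comparisons refer to the version cited here.

\bibitem{OpenAI2026}
OpenAI.
\newblock A positive solution to Tingley's problem.
\newblock Preprint dated September~23, 2026. \url{https://github.com/openai/math}.

\bibitem{Tingley1987}
D.~Tingley.
\newblock Isometries of the unit sphere.
\newblock {\em Geometriae Dedicata}, 22:371--378, 1987.

\end{thebibliography}
\end{document}
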